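\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\large Non-periodic bounded modules, without strings and bands}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Erdmann proved that a family of weakly symmetric special biserial algebras has a member with a non-periodic bounded module exactly when its Brauer graph is not a tree. We give a short proof which uses neither the classification of the indecomposable modules nor Auslander--Reiten theory. The field need not be algebraically closed.
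\end{abstract}

\noindent AMS Subject classification: 16G20, 16E05.

\section{Introduction}

Let $\La$ be a finite-dimensional selfinjective algebra over a field $K$. We work with finite-dimensional right $\La$-modules, and $\Omega(M)$ denotes the kernel of a projective cover of $M$. Suppose $M$ has no non-zero projective summand. It is \emph{bounded} if the terms of its minimal projective resolution have bounded dimension, and \emph{periodic} if it is isomorphic to $\Omega^r(M)$ for some $r\geq 1$. Following \cite{Er}, a bounded module which is not periodic is called a \emph{criminal}.

Over a group algebra there are no criminals, a result which goes back to Alperin \cite{Al} and Eisenbud \cite{Ei}. The same is true whenever Hochschild cohomology satisfies the finite generation condition (Fg), see \cite{EHSST}. In contrast, Schulz \cite{Sch} found criminals for $K\langle x,y\rangle/(x^2,\,y^2,\,txy+yx)$ when $t\neq 0$ is not a root of unity. A related mechanism appears in Enomoto's recent counterexample to the periodicity conjecture \cite{En}.

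The algebras of Schulz are weakly symmetric and special biserial. Such algebras come in families $\La_\bq$, where $\bq$ lists the scalars in the socle relations, and all members of a family have the same Brauer graph $G_\La$. Our aim is a simple proof of the following theorem of Erdmann.

\begin{theorem}\label{main}
Suppose the field $K$ has a non-zero element which is not a root of unity. For a family $\La_\bq$ of indecomposable weakly symmetric special biserial $K$-algebras, these conditions are equivalent:

{\rm (a)} No member $\La_\bq$ of the family has a criminal.

{\rm (b)} $G_\La$ is a tree (in particular, it has no loops or multiple edges).
\end{theorem}

In \cite[Theorem 1.1]{Er} it is also assumed that $K$ is algebraically closed and that the algebras have infinite type. We need neither assumption.

The proof in \cite{Er}, which is the only earlier one we know, starts from the classification of the indecomposable modules as strings and bands, and from their Auslander--Reiten sequences \cite{WW, BR}. It computes $\Omega^2$ for an arbitrary band word, and then recovers the shape of the graph from the resulting scalars. We avoid all of these steps.

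For a tree, we attach to each module $M$ a homology space $H(M)$. If $M$ is indecomposable non-projective and $H(M)=0$, then $\Omega^2(M)\cong M$. A dimension count shows that only finitely many indecomposables of a given dimension have $H(M)\neq 0$. This leaves no room for a criminal. If instead the graph has a cycle, then the cycle provides two elements $x,y$ which satisfy the relations of Schulz for suitable $\bq$, and $(x+y)\La$ is a criminal. Loops, double edges and longer cycles are treated alike. Apart from basic homological algebra, the only result we quote is the Harada--Sai lemma.

Several of the ideas are known. Lemma \ref{syzygy} extends the calculation of Schulz, and its dimension comparison is the one used in \cite[Section 3]{Er}. The ring $\Gamma$ in Proposition \ref{zero} is a ribbon graph order, due to Kauer and Roggenkamp \cite{KR}; for its central elements and the resolution of its radical, see Gnedin \cite{Gn}. Reducing a resolution of length one modulo a central element is the argument behind Eisenbud's matrix factorizations \cite{Ei}. Lemma \ref{half} applies the standard reduction of a Lagrangian subspace. It is an elementary counterpart of the Calabi--Yau dualities in \cite{Gn} and \cite{BD}.

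Section 2 sets up the algebras, Section 3 establishes the two properties of $H(M)$, and Section 4 contains the proof of the Theorem.

\section{The algebras}

We use a presentation in which all vertices look alike, as in \cite{La, BS}. Let $\cQ$ be a finite connected quiver in which two arrows start and two arrows end at each vertex, and let $\cQ_1$ be its set of arrows. Paths are read from left to right, $|p|$ is the length of a path $p$, and $e_i$ is the idempotent at the vertex $i$. For an arrow $\alpha$, let $s(\alpha)$ be its source and $\bar\alpha$ the other arrow with this source.

Fix a permutation $\sigma$ of $\cQ_1$ such that $\sigma(\alpha)$ starts where $\alpha$ ends, and put $\alpha^*:=\overline{\sigma(\alpha)}$. Then $\alpha\mapsto\alpha^*$ is also a permutation. A \emph{$\sigma$-path} is a path $\alpha\,\sigma(\alpha)\cdots\sigma^{r}(\alpha)$ with $r\geq 0$. For each cycle of $\sigma$ fix a multiplicity $m\geq 1$. For $\alpha$ in this cycle, let $C_\alpha$ be the $\sigma$-path which starts with $\alpha$ and runs $m$ times round the cycle.

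\begin{defi}\label{alg}
Given non-zero scalars $\bq=(q_\alpha)_{\alpha\in\cQ_1}$, the algebra $\La=\La_\bq$ is the quotient of $K\cQ$ by the relations
$$\alpha\alpha^*=0,\qquad q_\alpha C_\alpha+q_{\bar\alpha}C_{\bar\alpha}=0\qquad(\alpha\in\cQ_1).$$
We call these the zero relations and the socle relations.
\end{defi}

\begin{rem}\label{basis}
(1) Modulo the zero relations, $K\cQ$ has as a basis the $e_i$ and the $\sigma$-paths. The non-zero products of a socle relation with an arrow, on either side, are up to scalars precisely the paths $C_\alpha\alpha$. Hence, for $i=s(\alpha)$, a basis of $e_i\La$ is given by $e_i$, $C_\alpha$, and the proper initial subpaths of $C_\alpha$ and $C_{\bar\alpha}$ of positive length. So $\dim e_i\La=|C_\alpha|+|C_{\bar\alpha}|$. The socle of $e_i\La$ is spanned by $C_\alpha$, and $\La$ is selfinjective and weakly symmetric.

(2) Definition \ref{alg} covers all the families of \cite[Definition 2.1]{Er}. There a vertex may also have valency one, with a single incoming arrow $\gamma$, a single outgoing arrow $\alpha=\sigma(\gamma)$, and the relation $C_\alpha\alpha=0$. At each such vertex add a loop $\bar\alpha$, fixed by $\sigma$, with $C_{\bar\alpha}=\bar\alpha$. Whatever its scalars, the new socle relation eliminates $\bar\alpha$ as a non-zero multiple of $C_\alpha$. The new zero relations then read $C_\alpha\alpha=0$ and $\gamma C_\alpha=C_\gamma\gamma=0$. The first is the original relation, and the second follows from the original relations at $s(\gamma)$. So the algebra is unchanged.
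\end{rem}

Recall that over a selfinjective algebra, $\Omega$ permutes the isomorphism classes of indecomposable non-projective modules.

\section{The homology of a module}

\begin{defi}
For a $\La$-module $M$ put $M_\alpha:=Me_{s(\alpha)}$, and let $\partial_\alpha:M_\alpha\to M_{\alpha^*}$ be right multiplication by $\alpha$. Since $\alpha\alpha^*=0$, these maps form a differential $\partial$ on $\bigoplus_{\alpha\in\cQ_1}M_\alpha$. We denote its homology by
$$H(M)=\bigoplus_{\alpha\in\cQ_1}H_\alpha(M),\qquad\text{where } H_{\alpha^*}(M)=\ker\partial_{\alpha^*}/\im\partial_\alpha .$$
\end{defi}

Each $H_\alpha$ is an additive functor from $\La$-modules to vector spaces.

\subsection{The case $H(M)=0$}

\begin{prop}\label{zero}
Assume $q_{\sigma(\alpha)}=q_\alpha$ for all $\alpha$. If $M$ is indecomposable non-projective and $H(M)=0$, then $\Omega^2(M)\cong M$.
\end{prop}

\begin{proof}
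Let $\Gamma$ be the completed path algebra of $\cQ$ with the zero relations only. Its elements are the possibly infinite linear combinations of the $e_i$ and the $\sigma$-paths, and its radical is $J=\bigoplus_\alpha\Gamma\alpha$. Put $z:=\sum_\alpha q_\alpha C_\alpha$. Then $ze_i=e_iz$ is the socle relation at $i$, and by the assumption on $\bq$,
$$zp=q_\alpha C_\alpha p=pz\quad\text{for each $\sigma$-path $p$ starting with $\alpha$.}$$
Hence $z$ is central and not a zero divisor, $\Gamma/z\Gamma=\La$, and $\Gamma$ is a finitely generated $K[[z]]$-module. In particular $M$ has a minimal resolution $(P_j)$ by finitely generated projective $\Gamma$-modules.

Define $\partial$ on the projective left module $F=\bigoplus_\alpha\Gamma e_{s(\alpha)}$ by the same rule as above. The kernel of right multiplication by $\alpha^*$ on $\Gamma e_{s(\alpha^*)}$ is $\Gamma\alpha$. So $\ker\partial=\im\partial\cong J$, and
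$$\cdots\stackrel{\partial}{\longrightarrow}F\stackrel{\partial}{\longrightarrow}F\longrightarrow J\longrightarrow 0$$
is a projective resolution. Tensoring it with $M$ gives
$$P_2/P_2J\cong\Tor_2^\Gamma(M,\Gamma/J)\cong\Tor_1^\Gamma(M,J)\cong H(M)=0 .$$
Therefore $P_2=0$, and $0\to P_1\to P_0\to M\to 0$ is exact. Multiplication by $z$ is injective on $P_0$ and zero on $M$, so the snake lemma yields an exact sequence of $\La$-modules
$$0\to M\to P_1/P_1z\to P_0/P_0z\to M\to 0 .$$
The middle terms are projective. Hence $M$ is the direct sum of $\Omega^2(M)$ and a projective module, and the latter must be zero.
\end{proof}

\subsection{The case $H(M)\neq 0$}

In this subsection we assume that there are signs $\varepsilon_\alpha=\pm1$ with
\begin{equation}\label{signs}
\varepsilon_{\bar\alpha}=-\varepsilon_\alpha=\varepsilon_{\alpha^*}\qquad(\alpha\in\cQ_1).
\end{equation}

\begin{lem}\label{half}
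Assume \eqref{signs}. For any module $M$, the image of $\End_\La(M)$ in $A:=\prod_\alpha\End_K(H_\alpha(M))$ has dimension $\frac12\dim A$.
\end{lem}

\begin{proof}
On $U:=\prod_\alpha\End_K(M_\alpha)$ take the non-degenerate symmetric form $\langle u,v\rangle=\sum_\alpha\varepsilon_\alpha\tr(u_\alpha v_\alpha)$. Consider the subspaces
\begin{align*}
D&=\{u: u_\alpha=u_{\bar\alpha}\text{ for all }\alpha\},\\
Z&=\{u:\partial u=u\partial\},\\
B&=\{h\partial+\partial h: h=(h_\alpha)\text{ with }h_\alpha:M_{\alpha^*}\to M_\alpha\text{ linear}\}.
\end{align*}
An element of $D$ amounts to one linear map on each $Me_i$, so $D\cap Z=\End_\La(M)$. Choosing complements in each $M_\alpha$ splits our complex as the sum of its homology and a contractible complex. Hence the natural map $Z\to A$ is onto with kernel $B$, and the image in question is $(D\cap Z)/(D\cap B)$.

The space $D$ has dimension $\frac12\dim U$, and the form vanishes on it as $\varepsilon_{\bar\alpha}=-\varepsilon_\alpha$. So $D^\perp=D$. As $\varepsilon_{\alpha^*}=-\varepsilon_\alpha$, we have
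$$\langle u,h\partial+\partial h\rangle=\sum_\alpha\varepsilon_\alpha\tr\big((\partial_\alpha u_\alpha-u_{\alpha^*}\partial_\alpha)h_\alpha\big),$$
so $B^\perp=Z$. It follows that $D\cap Z=(D+B)^\perp$, which has dimension $\frac12\dim U-\dim B+\dim(D\cap B)$. Since $\dim U=\dim Z+\dim B$, we get
\[\dim(D\cap Z)-\dim(D\cap B)=\tfrac12(\dim Z-\dim B)=\tfrac12\dim A.\qedhere\]
\end{proof}

The Harada--Sai lemma \cite[Section VI.1]{ARS} states that a composite of $2^d-1$ non-isomorphisms between indecomposable modules of length at most $d$ is zero.

\begin{prop}\label{finite}
Assume \eqref{signs}. For each $d$ there are, up to isomorphism, only finitely many indecomposable modules $N$ with $\dim N\leq d$ and $H(N)\neq0$.
\end{prop}

\begin{proof}
Let $N_1,\dots,N_r$ be pairwise non-isomorphic modules of this kind, and let $M$ be their direct sum. Let $R$ be the radical of $\End_\La(M)$. It consists of the endomorphisms whose components $N_i\to N_j$ are all non-isomorphisms. So $R$ has codimension at most $rd^2$, and $R^{2^d}=0$ by the Harada--Sai lemma. Write $H_\alpha=H_\alpha(M)$, and put
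$$n_{\alpha j}:=\dim\big(R^jH_\alpha/R^{j+1}H_\alpha\big)\qquad(\alpha\in\cQ_1,\ 0\leq j<2^d).$$
The sum of these numbers is $\dim H(M)$, which is at least $r$.

Now $R$ acts on $H_\alpha$ by strictly block triangular matrices, with block sizes $n_{\alpha j}$. Hence its image in $A$ has dimension at most $\frac12(\dim A-\sum n_{\alpha j}^2)$. By Lemma \ref{half}, this image has dimension at least $\frac12\dim A-rd^2$. Therefore $\sum n_{\alpha j}^2\leq 2rd^2$, and the Cauchy--Schwarz inequality gives
$$r^2\leq\Big(\sum n_{\alpha j}\Big)^2\leq 2^d\,|\cQ_1|\cdot 2rd^2 .$$
So $r\leq 2^{d+1}d^2\,|\cQ_1|$.
\end{proof}

\section{The proof of the Theorem}

The \emph{Brauer graph} $G_\La$ has one vertex for each cycle of $\sigma$, and one edge for each vertex $i$ of $\cQ$. If $\alpha$ and $\bar\alpha$ start at $i$, then this edge joins the cycle containing $\alpha$ to the cycle containing $\bar\alpha$. The graph is connected since $\cQ$ is. So it is a tree unless it has a cycle, where loops and double edges count as cycles of length one and two. The graph in \cite{Er} omits the leaves which come from the loops added in Remark \ref{basis}(2), and this has no effect on condition (b).

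\begin{expl}
Let $\cQ$ have one vertex, with loops $x$ and $y$. If $\sigma$ is the identity, then $G_\La$ is a tree with one edge, and $\La_\bq=K[x,y]/(xy,\,q_xx^r+q_yy^s)$. If $\sigma=(x\ y)$, then $G_\La$ is a loop, and multiplicity one gives the algebras of Schulz.
\end{expl}

\begin{proof}[\bf Proof of (b) $\Rightarrow$ (a) of Theorem \ref{main}]
Let $G_\La$ be a tree, and fix $\bq$. Multiplying a socle relation by a non-zero scalar does not change the algebra. Doing this for one edge at a time, moving away from a root of the tree, we can make $q_\alpha$ constant on each cycle of $\sigma$. Next, colour the vertices of the tree alternately by $+1$ and $-1$, and let $\varepsilon_\alpha$ be the colour of the cycle containing $\alpha$. Then \eqref{signs} holds. So both Propositions of Section 3 apply.

Summands of bounded modules are bounded, and finite sums of periodic modules are periodic. It is therefore enough to consider a bounded indecomposable non-projective module $M$. The modules $\Omega^r(M)$ are then indecomposable non-projective, and of bounded dimension. Two of them are isomorphic: this follows from Proposition \ref{zero} if $H(\Omega^r(M))=0$ for some $r$, and from Proposition \ref{finite} otherwise. Since $\Omega$ permutes the isomorphism classes, $M$ is periodic.
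\end{proof}

For the converse, suppose $G_\La$ has a cycle of length $n\geq1$. Its edges are distinct vertices $i_k$ of $\cQ$, for $k\in\bZ/n\bZ$. We can label the arrows starting at $i_k$ as $\alpha_k$ and $\bar\alpha_k$ in such a way that $\alpha_k$ and $\bar\alpha_{k+1}$ lie in the same cycle of $\sigma$. These $2n$ arrows are distinct. Cutting $C_{\alpha_k}$ just before an occurrence of $\bar\alpha_{k+1}$, we write
$$C_{\alpha_k}=a_kb_k,\qquad C_{\bar\alpha_{k+1}}=b_ka_k ,$$
where $a_k:i_k\to i_{k+1}$ starts with $\alpha_k$, and $b_k:i_{k+1}\to i_k$ starts with $\bar\alpha_{k+1}$. In a $\sigma$-path, only $\bar\alpha_{k+1}$ can follow $a_k$, and only $\alpha_k$ can follow $b_k$.

Let $t\in K$ be non-zero and not a root of unity. Choose $\bq$ with $q_{\alpha_k}=t$ and $q_{\bar\alpha_k}=1$ for all $k$, and put
$$e:=\sum_k e_{i_k},\qquad x:=\sum_k a_k,\qquad y:=\sum_k b_k .$$
Then $x^2=y^2=0$, $xy=\sum_kC_{\alpha_k}$ and $yx=\sum_kC_{\bar\alpha_k}=-txy$. For $0\neq\lambda\in K$ define
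$$w_\lambda:=x+\lambda y\in e\La e,\qquad M(\lambda):=w_\lambda\La .$$
By the relations just found, $w_\lambda w_{t\lambda}=\lambda(txy+yx)=0$.

\begin{lem}\label{syzygy}
The module $M(\lambda)$ has projective cover $e\La$, and $\Omega(M(\lambda))\cong M(t\lambda)$.
\end{lem}

\begin{proof}
Let $L=\sum_k(|a_k|+|b_k|)$, so that $\dim e\La=2L$. For each $k$, the module $M(\lambda)$ contains
\begin{itemize}
\item the element $w_\lambda e_{i_k}=a_{k-1}+\lambda b_k$;
\item the elements $w_\lambda p=a_kp$, for initial subpaths $p$ of $b_k$ with $1\leq|p|\leq|b_k|$;
\item the elements $w_\lambda p=\lambda b_kp$, for initial subpaths $p$ of $a_k$ with $1\leq|p|<|a_k|$.
\end{itemize}
These $L$ elements involve disjoint sets of basis paths, so $\dim M(\lambda)\geq L$ for every $\lambda\neq 0$. Left multiplication by $w_\lambda$ maps $e\La$ onto $M(\lambda)$, and its kernel contains $M(t\lambda)$. By dimensions, the kernel equals $M(t\lambda)$. As this lies in the radical of $e\La$, the map is a projective cover.
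\end{proof}

\begin{lem}\label{distinct}
If $M(\mu)\cong M(\lambda)$, then $\mu^n=\lambda^n$.
\end{lem}

\begin{proof}
An isomorphism takes $w_\mu$ to a generator $w_\lambda u$ of $M(\lambda)$, where $u\in\La$, and then $w_\lambda u\,w_{t\mu}=0$. Write $u$ in the basis of Remark \ref{basis}(1), and let $u_k$ be the coefficient of $e_{i_k}$. Some $u_k$ is non-zero, since otherwise $w_\lambda u\in\rad M(\lambda)$.

Expand $w_\lambda u\,w_{t\mu}$ into products $c\,p\,c'$, where $p$ is a basis path and $c,c'$ are among the $a_j$ and $b_j$. These $2n$ paths have distinct first arrows and distinct last arrows. So $c\,p\,c'$ is the path $a_kb_k$ only if $c=a_k$ and $c'=b_k$, and then $p=e_{i_{k+1}}$. Likewise, the path $b_{k-1}a_{k-1}$ arises only as $b_{k-1}\,e_{i_{k-1}}\,a_{k-1}$. Taking the component of $w_\lambda u\,w_{t\mu}$ along the socle of $e_{i_k}\La$, we find
$$0=t\mu\,u_{k+1}C_{\alpha_k}+\lambda\,u_{k-1}C_{\bar\alpha_k}=t(\mu u_{k+1}-\lambda u_{k-1})\,C_{\alpha_k}.$$
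Thus $\mu u_{k+2}=\lambda u_k$ for all $k$. Applying this $n$ times gives $\mu^nu_k=\lambda^nu_k$ for all $k$, and so $\mu^n=\lambda^n$.
\end{proof}

\begin{proof}[\bf Proof of (a) $\Rightarrow$ (b) of Theorem \ref{main}]
If $G_\La$ is not a tree, take a cycle and choose $\bq$ as above. The module $M(1)$ has no non-zero projective summand, since it lies in the radical of $e\La$ and projective modules are injective. By Lemma \ref{syzygy}, every term of its minimal projective resolution is $e\La$, and $\Omega^r(M(1))\cong M(t^r)$. For $r\geq1$ we have $t^{rn}\neq1$, so $M(t^r)\not\cong M(1)$ by Lemma \ref{distinct}. Hence $M(1)$ is a criminal for $\La_\bq$.
\end{proof}

\end{document}
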